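\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{modelex}[thm]{Model example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WN}{WeakNet}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}

\title[No-dimensional weak nets in Banach spaces]
{The optimal no-dimensional weak $\eps$-net bound in terms of type and dual type}
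\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov and Kadets characterized the Banach spaces in which the no-dimensional theorems of
combinatorial convexity hold, and found the optimal exponents for all of these theorems except the
one on weak $\eps$-nets. We supply the missing exponent. Unlike the others, it involves both the
space and its dual.

If $X$ has Rademacher type $p>1$ and $X^*$ has type $q>1$, then every finite set of diameter one
in $X$ has an approximate weak $\eps$-net with $M$ points and radius
$O\big((\ln(1/\eps)/\ln M)^{2-1/p-1/q}\big)$. In every space of non-trivial type this improves
the previously known exponent $1-1/p$. For every pair $p,q\in(1,2]$ we construct a space in which
the estimate is sharp up to a constant, simultaneously in $\eps$ and $M$. The upper bound couples
the sampling arguments behind the Carath\'eodory and Helly theorems. The examples are twisted sums
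built from random matrices.
\end{abstract}

\maketitle

\section{Introduction}

A weak $\eps$-net for a finite set $P\subset\R^d$ is a set which meets the convex hull of every
subset of $P$ with at least $\eps|P|$ points. Alon, B\'ar\'any, F\"uredi, and Kleitman \cite{ABFK}
found such nets of size depending only on $\eps$ and $d$. Matou\v{s}ek \cite{Mat} showed that
$\exp(\Omega(\sqrt d))$ points may be necessary for a small fixed $\eps$. In the no-dimensional
theory of Adiprasito, B\'ar\'any, Mustafa, and Terpai \cite{ABMT}, the net only has to come close
to each of the convex hulls, and then the dimension disappears. For a real Banach space $X$ the
error is measured by
\[
 \WN_X(\eps,M)=\sup_P\ \inf_{\substack{F\subset X\\ |F|\le M}}\
 \sup_{\substack{Y\subset P\\ |Y|\ge\eps|P|}}\frac{\dist(F,\conv Y)}{\diam P},
\]
where $P$ runs over the finite subsets of $X$ with at least two points.

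Ivanov and Kadets \cite[Theorem 1.1]{IK} proved that each of the no-dimensional Carath\'eodory,
Radon, Tverberg, selection, weak $\eps$-net, and Helly theorems holds in $X$ exactly when $X$ has
non-trivial type. They also made five of these six equivalences quantitative
\cite[Theorems 1.2 and 1.3]{IK}. Write $p_X$ for the supremum of the types of an
infinite-dimensional space $X$. The optimal exponent is $1-1/p_X$ in the first four theorems, and
$1-1/p_{X^*}$ in Helly's theorem.

For weak nets, the lower bound in \cite{IK} concerns only trivial type. The upper bound is derived
from the selection lemma: in a space of type $p$, a net with $r^r\eps^{-r}$ points achieves the
radius $O(r^{-1+1/p})$; see \cite{Iv21} and \cite[Section 9]{IK}. For fixed $\eps$ this reads
\begin{equation}\label{eq:old}
 \WN_X(\eps,M)=O\Big(\Big(\frac{\ln\ln M}{\ln M}\Big)^{1-\frac1p}\Big).
\end{equation}
Har-Peled and Robson \cite{HR} gave another proof in the Euclidean case, with better constants.
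Optimal nets with margin for halfspaces in a Hilbert space were recently obtained by Alon,
Hanneke, Moran, and Waknine \cite{AHMW}, who name arbitrary convex sets among the natural families
to study next.

Since every earlier link of the chain leading to \eqref{eq:old} has the optimal exponent, one
could expect the same of \eqref{eq:old}. Our first result shows that the error is much smaller. It
is bounded by the \emph{product} of the Carath\'eodory rate and the Helly rate. We denote type
constants by $T_p$.

\begin{thm}[Upper bound]\label{thm:upper}
Let $p,q\in(1,2]$ and $0<\eps_0<1$. If $X$ has type $p$ and $X^*$ has type $q$, then, for all
$0<\eps\le\eps_0$ and $M\ge2$,
\[
 \WN_X(\eps,M)\le C(p,\eps_0)\,T_p(X)\,T_q(X^*)
 \Big(\frac{\ln(1/\eps)}{\ln M}\Big)^{2-\frac1p-\frac1q}.
\]
\end{thm}

No space is excluded by the assumption on the dual, because $X^*$ has non-trivial type whenever
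$X$ does; see \cite{MP} and \cite[Section 1]{IK}. Our second result says that the estimate cannot
be improved for any pair of exponents, the endpoints $p=2$ and $q=2$ included.

\begin{thm}[Optimality for every pair of types]\label{thm:lower}
For all $p,q\in(1,2]$ there is a separable reflexive space $X$ of type $p$, with $X^*$ of type
$q$, such that
\[
 \WN_X(\eps,M)\ge c(p,q,\eps_0)\Big(\frac{\ln(1/\eps)}{\ln M}\Big)^{2-\frac1p-\frac1q}
\]
whenever $0<\eps\le\eps_0<\frac12$ and $M\ge1/\eps$. Here $c(p,q,\eps_0)>0$. Moreover, $p_X=p$ and
$p_{X^*}=q$.
\end{thm}

The restriction $\eps<\frac12$ is the one appearing in the endpoint theorem of \cite{IK}. For
$M<1/\eps$ the error in this space is of constant order, by monotonicity in $M$. Together, the two
theorems explain why weak nets do not fit into \cite[Theorem 1.2]{IK}: the expected exponent is
never the correct one, and the correct one is not a function of $p_X$.

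\begin{cor}\label{cor:main}
Fix $0<\eps<\frac12$.
\begin{enumerate}
\item For every space $X$ of non-trivial type there is $\beta>1-1/p_X$ such that
$\WN_X(\eps,M)=O((\ln M)^{-\beta})$.
\item For every $p\in(1,2]$ and every $\beta\in(1-\frac1p,\frac32-\frac1p]$ there is a space $X$
of type $p=p_X$ such that $\WN_X(\eps,M)=\Theta((\ln M)^{-\beta})$.
\end{enumerate}
\end{cor}

Optimality in Theorem~\ref{thm:lower} refers to the class of spaces with the given types. We do
not claim that the exponent is exact in each individual space of the class.

Let us indicate where the methods come from. In the upper bound we sample $k$ points and $k$ sets,
conditioned on every point belonging to every set. This is a two-sided form of dependent random
choice \cite{FS}. We apply Maurey's sampling argument to the points, and an averaged form of the
separation argument from Ivanov's Helly theorem \cite{Iv26} to the sets. The two errors multiply.
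In the lower bound, the coordinate configurations of \cite{IK} are replaced by random matrices,
and the model space is built around the matrix. For this we use twisted sums, which go back to
Enflo, Lindenstrauss, and Pisier \cite{ELP}, Kalton \cite{Kal}, and Kalton and Peck \cite{KP}. A
recent construction of a similar flavor, not used here, is the super-reflexive space of Cheng and
Wang \cite{CW} into which expanders embed coarsely.

\subsection*{Paper organization}
Section~\ref{sec:prelim} collects the facts about type and twisted sums that we need.
Section~\ref{sec:upper} contains the two lemmas behind the upper bound. In
Section~\ref{sec:lower} we reduce lower bounds to a matrix problem and describe the model
matrices. The spaces which carry them are constructed in Section~\ref{sec:spaces}. The statements
above are deduced in Section~\ref{sec:proofs}.

\section{Notation and Banach space preliminaries}\label{sec:prelim}

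\subsection{Basic notation}
Throughout, $p,q\in(1,2]$, the conjugate exponents are $p',q'$, and
\[
 a=\frac1{p'},\qquad b=\frac1{q'},\qquad \alpha=a+b=2-\frac1p-\frac1q\in(0,1].
\]
The unit ball of $X$ is $\mathbf B_X$, the centroid of a finite set $S$ is $\mathrm c(S)$, and
$|w|$ is the Euclidean norm of a vector $w$. The symbols $\lesssim$ and $\asymp$ hide constants
depending only on $p,q,\eps_0$. In this section and in Section~\ref{sec:spaces} they do not depend
on $\eps_0$.

\subsection{Type}
Let $\sigma_i$ be independent random signs. The type constant $T_p(X)$ is the least $T$ such that
$\EE\norm{\sum\sigma_ix_i}^p\le T^p\sum\norm{x_i}^p$ for all finite sequences in $X$. It does not
increase on passing to subspaces or quotients. By the Khintchine--Kahane inequality \cite{LO},
\begin{equation}\label{eq:kahane}
 \Big(\EE\Big\|\sum\sigma_ix_i\Big\|^2\Big)^{1/2}\le\sqrt2\,T_p(X)\Big(\sum\norm{x_i}^p\Big)^{1/p}.
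\end{equation}
Symmetrization then gives, for independent identically distributed
$\xi_1,\dots,\xi_k\in\mathbf B_X$,
\begin{equation}\label{eq:maurey}
 \Big(\EE\Big\|\frac1k\sum_{i=1}^k\xi_i-\EE\xi_1\Big\|^2\Big)^{1/2}\le\sqrt8\,T_p(X)\,k^{-a}.
\end{equation}

\subsection{Twisted sums}
The material of this subsection is classical; see \cite{ELP,Kal,KP}. We give proofs because we
need constants independent of the dimension.

Let $E,Z$ be finite-dimensional normed spaces and $\Lambda\ge1$. We call a map $\Phi\colon E\to Z$
\emph{$\Lambda$-linear} if $\Phi(st)=s\Phi(t)$ for all $s\in\R$, $t\in E$, and
\[
 \Big\|\sum_l\Phi(t_l)\Big\|\le\Lambda\sum_l\norm{t_l}
 \quad\text{for every finite family with }\sum_lt_l=0.
\]
The twisted sum $E\oplus_\Phi Z$ is the space $E\times Z$ with the norm
\[
 \norm{(t,z)}=\inf\Big\{\sum_l\norm{t_l}+\frac1\Lambda\Big\|z-\sum_l\Phi(t_l)\Big\| :\ t=\sum_lt_l\Big\}.
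\]
This expression is homogeneous and subadditive. If $t=\sum t_l$, then
$\norm{\Phi(t)-\sum\Phi(t_l)}\le2\Lambda\sum\norm{t_l}$. Hence
\begin{equation}\label{eq:twist}
 \norm{(t,z)}\le\norm t+\frac1\Lambda\norm{z-\Phi(t)}\le3\norm{(t,z)}.
\end{equation}
The definitions also give $\norm{(0,z)}=\norm z/\Lambda$ and $\min_z\norm{(t,z)}=\norm t$. Thus,
up to isometries, $E\oplus_\Phi Z$ has the subspace $Z$ with quotient $E$, and its dual has the
subspace $E^*$ with quotient $Z^*$.

\begin{lem}\label{lem:three}
Let $1<p<r\le2$, and let $Z$ be a non-zero proper subspace of a finite-dimensional space $X$. Then
$T_p(X)\le C(p,r)\,T_r(Z)\,T_p(X/Z)$.
\end{lem}

\begin{proof}
Put $T=T_p(X/Z)$. Let $\pi\colon X\to X/Z$ be the quotient map, and let $\omega$ be an odd
norm-preserving right inverse of $\pi$, not necessarily linear. Take non-zero vectors with
$\sum\norm{x_i}^p=\frac12$. Round the numbers $\norm{x_i}^p$ up to powers of two and lay off these
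lengths in decreasing order. We obtain disjoint dyadic intervals $J_i\subset[0,1)$ with
$|J_i|\ge\norm{x_i}^p$.

Put $R_{J_i}=\sigma_ix_i$. For any other dyadic interval $I$, put
$R_I=\omega\big(\sum_{J_i\subset I}\sigma_i\pi x_i\big)$. By \eqref{eq:kahane}, the $L_2(X)$-norm
of every $R_I$ is at most $\sqrt2\,T|I|^{1/p}$. If $I$ properly contains some $J_i$ and has halves
$I',I''$, then $D_I=R_{I'}+R_{I''}-R_I$ takes values in $Z$. Summing over such $I$, we get
\[
 \sum_i\sigma_ix_i=R_{[0,1)}+\sum_ID_I .
\]
There are at most $2^j$ vectors $D_I$ with $|I|=2^{-j}$, and they are independent and symmetric.
So their sum has $L_r(X)$-norm at most $3\sqrt2\,T_r(Z)\,T\,2^{j/r-j/p}$. These bounds are summable
in $j$.
\end{proof}

\subsection{Heads and tails}
For integers $1\le n\le N$, put
\[
 Q_n=\{u\in\R^N:\ \norm u_\infty\le1,\ \norm u_1\le n\},\qquad s_n(x)=\max_{u\in Q_n}\ip ux .
\]
The extreme points of $Q_n$ have $n$ coordinates equal to $\pm1$ and the others equal to zero. Thus
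$s_n(x)$ is the sum of the $n$ largest numbers $|x_i|$, and $s_n(x)/n$ does not increase with $n$.

Let $\hd_nx$ be obtained from $x$ by keeping the $n-1$ coordinates of largest modulus, with ties
broken by index, and replacing the others by zero. Put $\tl_nx=x-\hd_nx$. Both maps commute with
multiplication by real scalars, $\tl_1x=x$, and
\[
 \norm{\hd_nx}_1\le s_n(x),\qquad\norm{\tl_nx}_\infty\le s_n(x)/n.
\]
Consequently, if $\sum_lx_l=0$ and $n_l\ge n$ for all $l$, then
\begin{equation}\label{eq:zero}
 \sum_l\tl_{n_l}x_l=-\sum_l\hd_{n_l}x_l\ \in\ \Big(\frac1n\sum_ls_{n_l}(x_l)\Big)Q_n .
\end{equation}
Indeed, the first expression controls the $\ell_\infty$-norm and the second the $\ell_1$-norm.

H\"older's inequality gives $s_n(t)\le n^a\norm t_p$. Moreover,
$(n^{-a}s_n(t))^p\le2\sum_{n/2<i\le n}(s_i(t)/i)^p$. By Hardy's inequality, the sequence
$(n^{-a}s_n(t))_{n=1,2,4,\dots}$ therefore has $\ell_p$-norm, and hence $\ell_2$-norm,
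$\lesssim\norm t_p$. The same holds with $q,b$ in place of $p,a$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hardy}
 \sum_{n=1,2,4,\dots}n^{-\alpha}s_n(t)\,s_n(v)\lesssim\norm t_p\norm v_q .
\end{equation}

\section{Weak \texorpdfstring{$\eps$}{epsilon}-net upper bounds}\label{sec:upper}

In this section $X$ has type $p$, its dual has type $q$, and $T=T_p(X)T_q(X^*)\ge1$. Fix a finite
set $P$ with $0\in P$ and $\diam P=1$, so that $P\subset\mathbf B_X$. Let $\mu_Y$ be the uniform
probability measure on $Y\subset P$, and put
\[
 \mu=\mu_P,\qquad \mathcal C=\{Y\subset P:\ \mu(Y)\ge\eps\}.
\]
Fix $k\in\N$ and put $\tau=\eps^k/8$. For a probability measure $\nu$ on $P$, define
\[
 K(\nu)=\Big\{\sum_{y\in P}\rho(y)\,y:\ \rho\text{ is a probability measure on }P,\ \rho\le\nu/\tau\Big\}.
\]
This compact convex set is a zonoid trimmed region in the sense of \cite{KM}. We write
$K_Y=K(\mu_Y)$. Then $K_Y\subset\conv Y$, and
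\begin{equation}\label{eq:core}
 \mathrm c(S)\in K_Y\quad\text{whenever }S\subset Y\text{ and }\mu(S)\ge\tau.
\end{equation}

We shall pierce the sets $K_Y$ instead of the whole convex hulls. The first lemma finds a point
close to many of them. The second shows that there are few essentially different ones.

\begin{lem}[Fractional piercing]\label{lem:frac}
For every probability measure $\lambda$ on $\mathcal C$ there is $x\in X$ such that
\[
 \lambda\{Y:\ \dist(x,K_Y)\le24\,Tk^{-\alpha}\}\ge\tau/2.
\]
\end{lem}

\begin{proof}
Let $\mathbf y=(y_1,\dots,y_k)$ have law $\mu^k$, and let $\mathbf Y=(Y_1,\dots,Y_k)$ be independent
of it with law $\lambda^k$. Denote the corresponding expectation by $\EE_0$. Put
\[
 S=Y_1\cap\dots\cap Y_k,\qquad \mathcal T=\{Y\in\mathcal C:\ y_1,\dots,y_k\in Y\}.
\]
By two applications of Jensen's inequality, the event that $y_i\in Y_j$ for all $i,j$ has
probability
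\[
 \EE_0\,\mu(S)^k\ge\big(\EE_0\,\mu(S)\big)^k
 =\Big(\int\lambda\{Y:y\in Y\}^k\,d\mu(y)\Big)^k\ge\eps^{k^2}.
\]
From now on, $\PP$ and $\EE$ refer to the law conditioned on this event. Under this law:
\begin{itemize}
\item given $\mathbf Y$, the points $y_i$ are independent and uniform in $S$;
\item given $\mathbf y$, the sets $Y_j$ are independent with law
$\lambda_{\mathcal T}=\lambda(\,\cdot\mid\mathcal T)$.
\end{itemize}
Also,
\begin{equation}\label{eq:small}
 \PP(\mu(S)<\tau)\le\eps^{-k^2}\,\EE_0\big[\mu(S)^k\mathbf 1_{\mu(S)<\tau}\big]\le8^{-k},
 \quad\text{and likewise}\quad\PP(\lambda(\mathcal T)<\tau)\le8^{-k}.
\end{equation}

For each possible value of $\mathbf y$, put
\[
 \Delta(\mathbf y)=\inf_{x\in X}\int\dist(x,K_Y)\,d\lambda_{\mathcal T}(Y).
\]
This is the distance in $L_1(\lambda_{\mathcal T};X)$ between the subspace of constant functions and
the convex set $\prod_YK_Y$. The measure has finite support, so the Hahn--Banach theorem gives
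functionals $f_{\mathbf y,Y}\in\mathbf B_{X^*}$ such that
\begin{equation}\label{eq:HB}
 \int f_{\mathbf y,Y}\,d\lambda_{\mathcal T}(Y)=0,\qquad
 \int\min_{w\in K_Y}\ip{f_{\mathbf y,Y}}{w}\,d\lambda_{\mathcal T}(Y)\ge\Delta(\mathbf y).
\end{equation}
Put $\bar f=\frac1k\sum_jf_{\mathbf y,Y_j}$ and $\bar y=\frac1k\sum_iy_i$.

If $\mu(S)\ge\tau$, then $\mathrm c(S)$ belongs to all the sets $K_{Y_j}$ by \eqref{eq:core}.
Otherwise, it is still within distance $\diam P=1$ of each of them. Hence
\[
 \EE\Delta(\mathbf y)\le\EE\,\frac1k\sum_{j=1}^k\min_{w\in K_{Y_j}}\ip{f_{\mathbf y,Y_j}}{w}
 \le\EE\ip{\bar f}{\mathrm c(S)}+8^{-k}.
\]
By \eqref{eq:HB}, $\EE[\bar f\mid\mathbf y]=0$, and so $\EE\ip{\bar f}{\bar y}=0$. Apply
\eqref{eq:maurey} in $X^*$ conditionally on $\mathbf y$, and in $X$ conditionally on $\mathbf Y$.
This gives
\[
 \EE\ip{\bar f}{\mathrm c(S)}=\EE\ip{\bar f}{\mathrm c(S)-\bar y}
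 \le\big(\EE\|\bar f\|^2\big)^{1/2}\big(\EE\norm{\mathrm c(S)-\bar y}^2\big)^{1/2}
 \le8\,Tk^{-b}k^{-a}.
\]
Thus $\EE\Delta(\mathbf y)\le9\,Tk^{-\alpha}$. In view of \eqref{eq:small}, some $\mathbf y$
satisfies both $\lambda(\mathcal T)\ge\tau$ and $\Delta(\mathbf y)<12\,Tk^{-\alpha}$. Choose $x$ for
which the integral defining $\Delta(\mathbf y)$ is below $12\,Tk^{-\alpha}$, and apply Markov's
inequality to $\lambda_{\mathcal T}$.
\end{proof}

\begin{lem}[Counting the trimmed regions]\label{lem:count}
For every $m\in\N$ there is $\mathcal C_0\subset\mathcal C$ with $|\mathcal C_0|\le2\eps^{-m}$ such
that every $K_Y$, $Y\in\mathcal C$, is within Hausdorff distance $32\,T_p(X)m^{-a}/\tau$ of some
$K_{Y_0}$, $Y_0\in\mathcal C_0$.
\end{lem}

\begin{proof}
For $f\in\mathbf B_{X^*}$ we have
\[
 \max_{w\in K(\nu)}\ip fw=\min_{|t|\le1}\Big(t+\frac1\tau\int(\ip fy-t)_+\,d\nu(y)\Big).
\]
The inequality $\le$ holds for each $t$, and equality is attained at an upper $\tau$-quantile of
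$f$. Let $\nu_m$ be the empirical measure of a sample $y_1,\dots,y_m$ from $\nu$. The Hausdorff
distance $d_H$ between compact convex sets is the uniform distance between their support functions
on $\mathbf B_{X^*}$. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} each
cost a factor of two, and so
\[
 \EE\,d_H\big(K(\nu_m),K(\nu)\big)
 \le\frac4{\tau m}\,\EE\sup_{\norm f\le1,\,|t|\le1}\Big|\sum_{i=1}^m\sigma_i(\ip f{y_i}-t)\Big|
 \le\frac{8\,T_p(X)}{\tau}\,m^{-a}.
\]

Put $\delta=16\,T_p(X)m^{-a}/\tau$. For $Y\in\mathcal C$, let $E_Y\subset P^m$ be the set of samples
with $d_H(K(\nu_m),K_Y)\le\delta$. Then $\mu_Y^m(E_Y)\ge\frac12$. Since $\mu\ge\eps\mu_Y$, we get
$\mu^m(E_Y)\ge\eps^m/2$. Let $\mathcal C_0$ be a maximal subfamily for which the sets $K_Y$ have
pairwise Hausdorff distances greater than $2\delta$. The corresponding sets $E_Y$ are disjoint, so
there are at most $2\eps^{-m}$ of them.
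\end{proof}

\section{Weak \texorpdfstring{$\eps$}{epsilon}-net lower bounds}\label{sec:lower}

\subsection{A transfer lemma}
For an $N\times N$ matrix $A=(A_{ji})$, put
\[
 D_A(n)=\max_{u,v\in Q_n}\ip{Au}v=\max_{u\in Q_n}s_n(Au).
\]
We say that $A$ is \emph{$\Gamma$-realized} in $X$ if $A_{ji}=\ip{f_j}{x_i}$ for some
$x_i\in\mathbf B_X$ and $f_j\in\Gamma\mathbf B_{X^*}$. By the Hahn--Banach theorem, a realization in
a subspace gives one in the whole space. We call $A$ an \emph{$(\eps,M)$-obstruction} if, for some
$m\in\N$,
\begin{equation}\label{eq:obstr}
 \text{every row of $A$ has at least $\eps N+Mm$ entries $\ge1$},\qquad\text{and}\qquad D_A(m)<m^2/2.
\end{equation}

\begin{lem}\label{lem:transfer}
If an $(\eps,M)$-obstruction is $\Gamma$-realized in $X$, then $\WN_X(\eps,M)\ge1/(8\Gamma)$.
\end{lem}

\begin{proof}
Put $\delta=1/(4\Gamma)$ and
\[
 K=\Big\{\frac1m\sum_iu_ix_i:\ u\in[0,1]^N,\ \sum_iu_i=m\Big\}.
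\]
Let $F\subset X$ with $|F|\le M$. Call $x\in F$ \emph{near} if $\dist(x,K)\le\delta$, and
\emph{far} otherwise.

For $w\in K$, fewer than $m$ indices $j$ satisfy $\ip{f_j}w\ge\frac12$. Indeed, the indicator of
$m$ such indices would show that $D_A(m)\ge m^2/2$. So, for a near point $x$, fewer than $m$
indices $j$ satisfy $\ip{f_j}x\ge\frac34$. Since $Mm\le N$, we can fix $j$ with
$\ip{f_j}x<\frac34$ for all near points.

For a far point $x$, take a functional $g$ of norm one with $\ip gx-\delta>\max_Kg$. Fewer than
$m$ indices $i$ satisfy $\ip g{x_i}\ge\ip gx-\delta$, because the average of any $m$ of the points
lies in $K$. Delete these indices from $\{i:A_{ji}\ge1\}$, for every far point.

At least $\eps N$ indices remain. The convex hull of the corresponding points has distance at least
$\delta$ from each far point, as witnessed by its functional $g$, and from each near point, as
witnessed by $f_j$. Finally, $\diam\{x_i\}\le2$. If some of the $x_i$ coincide, an arbitrarily small
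perturbation makes them distinct and changes all these distances arbitrarily little.
\end{proof}

\subsection{The model matrices}
Let $0<\eps\le\eps_0<\frac12$ and $M\ge1/\eps$. Put
\[
 \kappa=\frac{\ln M}{\ln(1/\eps)}\ge1 .
\]
Define $\gamma$ by $\PP(g\ge\gamma)=\sqrt{\eps/2}$, where $g$ is a standard Gaussian variable. Then
$\gamma>0$ and $\gamma^2\asymp\ln(1/\eps)$. Let $m$ be the least power of two with $m\ge M^B$, where
$B=B(\eps_0)$ is a large constant. Put $N=m^2$ and $L=\ln N$. Once $B$ is fixed,
$L/\gamma^2\asymp\kappa$.

\begin{modelex}[Bounded matrix, used for $\alpha\le\frac12$]\label{ex:bounded}
Put $A_{ji}=\operatorname{sign}(g_{ji})\mathbf 1_{|g_{ji}|\ge\gamma}$, where the $g_{ji}$ are
independent standard Gaussian variables.
\end{modelex}

\begin{modelex}[Low-rank matrix, used for $\alpha>\frac12$]\label{ex:lowrank}
Let $d=\lceil C_1L^2/\gamma^2\rceil$, where $C_1$ is a large absolute constant. Let $G$ and $\Theta$
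be independent $d\times N$ matrices with independent entries, standard Gaussian for $G$ and random
signs for $\Theta$. Put $A=\Theta^*G/(\gamma\sqrt d)$.
\end{modelex}

\begin{lem}\label{lem:model}
With positive probability, the model matrix $A$ is an $(\eps,M)$-obstruction with the following
property. There are a power of two $n_0\in[2,N]$, a factorization $A=V^*U$ through a Euclidean
space, and a number $\Gamma\asymp\kappa^\alpha$ such that
\begin{equation}\label{eq:hyp}
 D_A(n)\le\Gamma n^{2-\alpha}\quad(1\le n\le n_0),\qquad
 \max_{u\in Q_{n_0}}|Uu|\cdot\max_{v\in Q_{n_0}}|Vv|\le\Gamma n_0^{2-\alpha}.
\end{equation}
If $\alpha>\frac12$, then in addition
\begin{equation}\label{eq:extra}
 n_0\asymp\kappa,\qquad|A_{ji}|\lesssim\sqrt\kappa,\qquad
 |Uu|,\ |Vu|\lesssim\sqrt{\kappa n}\quad(u\in Q_n,\ n\le n_0).
\end{equation}
\end{lem}

\begin{proof}
Below, $C$ denotes absolute constants that do not depend on $B$ or $C_1$.

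In both models the entries of a fixed row are independent, and each is at least $1$ with
probability $\sqrt{\eps/2}$. (In the second model, condition on $\Theta$.) We have
$\sqrt{\eps/2}\ge\eps+\eta/M$ with $\eta=(2\eps_0)^{-1/2}-1>0$. For large $B$ we also have
$Mm\le\eta N/(2M)$. By Hoeffding's inequality, the first condition in \eqref{eq:obstr} fails with
probability at most $N\exp(-\eta^2N/(2M^2))$, which is less than $0.1$ for large $B$.

Call a variable $\xi$ subgaussian if $\EE e^{s\xi}\le e^{s^2/2}$ for all $s\in\R$. A combination
$\sum w_i\xi_i$ of independent subgaussian variables exceeds $t|w|$ with probability at most
$e^{-t^2/2}$. The set $Q_n$ has at most $(2N)^n$ extreme points, each of length $\sqrt n$, and the
unit sphere of $\R^h$ has a $\frac12$-net with at most $5^h$ points. By the union bound, an
$h\times N$ matrix $W$ with independent subgaussian entries satisfies, with probability at least
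$0.9$,
\begin{equation}\label{eq:rip}
 \max_{u\in Q_n}|Wu|\le C\big(\sqrt{nh}+n\sqrt L\big)\qquad\text{for all }n\le N.
\end{equation}

\emph{The bounded matrix.} The entries of $\gamma A$ are symmetric and $|\gamma A_{ji}|\le|g_{ji}|$,
so they are subgaussian. A union bound over pairs of extreme points gives, with probability at
least $0.9$,
\begin{equation}\label{eq:D1}
 D_A(n)\le Cn^{3/2}\sqrt L/\gamma\qquad\text{for all }n\le N.
\end{equation}
Also $D_A(n)\le n^2$. Since $\alpha\le\frac12$, it follows that
\[
 D_A(n)\lesssim(n^2)^{1-2\alpha}\big(n^{3/2}\sqrt\kappa\big)^{2\alpha}=\kappa^\alpha n^{2-\alpha}.
\]
Take $n_0=N$, $U=\mathrm{Id}$, and $V=A^*$. By \eqref{eq:rip} for $\gamma A^*$, the product in
\eqref{eq:hyp} is $\lesssim\sqrt N\cdot N\sqrt\kappa\le\kappa^\alpha N^{2-\alpha}$, because
$\kappa\le N$.

\emph{The low-rank matrix.} Given $\Theta$, the variable $\ip{Au}v$ is a centered Gaussian with
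standard deviation $|u||\Theta v|/(\gamma\sqrt d)$. Use \eqref{eq:rip} for $\Theta$, and then a union
bound over pairs of extreme points. With probability at least $0.8$, for all $n\le N$,
\begin{equation}\label{eq:D2}
 D_A(n)\le\frac{Cn\sqrt L\,\big(\sqrt{nd}+n\sqrt L\big)}{\gamma\sqrt d}
 \le\frac{Cn^{3/2}\sqrt L}\gamma+\frac{n^2}4,
\end{equation}
provided that $C_1$ is large. Choose a power of two $n_0\in[2\kappa,4\kappa)$; it is at most $N$ for
large $B$. For $n\le n_0$ we obtain
$D_A(n)\lesssim n^{3/2}\sqrt\kappa\lesssim\kappa^\alpha n^{2-\alpha}$, since $\alpha>\frac12$. The
first of these inequalities with $n=1$ bounds the entries.

Put $U=(\gamma\sqrt d)^{-1/2}G$ and $V=(\gamma\sqrt d)^{-1/2}\Theta$. We have $n_0L\lesssim d$ and
$\sqrt d/\gamma\asymp\kappa$. Hence \eqref{eq:rip} for $G$ and $\Theta$ gives the last part of
\eqref{eq:extra}. In particular, the product in \eqref{eq:hyp} is
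$\lesssim\kappa n_0\asymp\kappa^\alpha n_0^{2-\alpha}$.

Finally, $L=2\ln m$, and $\gamma$ is bounded below in terms of $\eps_0$. So for large $B$ each of
\eqref{eq:D1} and \eqref{eq:D2} gives $D_A(m)<m^2/2$. In either model the exceptional events have
total probability at most $0.4$.
\end{proof}

\begin{rem}
The bounded matrix is $1$-realized in $\ell_1^N$ by the coordinate basis. By the Maurey--Pisier
theorem \cite{MP}, it is $2$-realized in every space of trivial type. In such a space,
Lemma~\ref{lem:transfer} gives $\WN_X(\eps,M)\ge\frac1{16}$ for all $\eps<\frac12$ and all $M$. The
proof in \cite{IK} gives the better constant $\frac12$, but relies on the Lov\'asz--Kneser theorem,
and its authors mention that they know no argument free of topology. The argument above is one.
\end{rem}

\section{The model spaces}\label{sec:spaces}

It remains to realize the model matrices in spaces whose type constants do not depend on $N$.

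\subsection{Both exponents below two}

\begin{prp}\label{prp:twist}
Let $p,q\in(1,2)$, and let $n_0\in[2,N]$ be a power of two. Suppose that $A=V^*U$ satisfies
\eqref{eq:hyp}, where $U$ and $V$ map $\R^N$ to a Euclidean space $H$. Then $A$ is
$C\Gamma$-realized in a finite-dimensional space $X$ with $T_p(X),\,T_q(X^*)\le C$, where
$C=C(p,q)$.
\end{prp}

\begin{proof}
Since $2-\alpha=\frac1p+\frac1q$, we can rescale so that $\Gamma=1$, $|Uu|\le n_0^{1/p}$, and
$|Vv|\le n_0^{1/q}$ for $u,v\in Q_{n_0}$. The space is obtained by twisting twice.

\emph{Step 1: the inner sum.} Define $\Psi\colon H\to\ell_{q'}^N$ by $\Psi(w)=\tl_{n_0}(V^*w)$. The
bound on $V$ means that $s_{n_0}(V^*w)\le n_0^{1/q}|w|$. Therefore
\begin{equation}\label{eq:psi}
 \norm{\Psi(w)}_\infty\le n_0^{-b}|w| .
\end{equation}
If $\sum w_l=0$, then \eqref{eq:zero} gives $\sum\Psi(w_l)\in\big(\sum|w_l|\big)n_0^{-b}Q_{n_0}$. The
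set $n_0^{-b}Q_{n_0}$ lies in the unit ball of $\ell_{q'}^N$, so $\Psi$ is $1$-linear. Put
$Z=H\oplus_\Psi\ell_{q'}^N$. By \eqref{eq:twist} and \eqref{eq:psi},
\begin{equation}\label{eq:zinf}
 \norm z_\infty\le3\norm{(w,z)}_Z .
\end{equation}
The spaces $H$ and $\ell_{q'}^N$ have type $2$. By Lemma~\ref{lem:three}, $T_r(Z)\le C(r,q)$ for each
$r\in(1,2)$. The dual $Z^*$ has the subspace $H$ with quotient $\ell_q^N$, so the same lemma gives
$T_q(Z^*)\lesssim1$.

\emph{Step 2: the outer map.} In the rest of the proof, sums over $n$ run through
$n=1,2,4,\dots,n_0/2$. For $t\in\ell_p^N$, put $\Delta_nt=\hd_{2n}t-\hd_nt$. This vector has at most
$n$ non-zero coordinates, each of modulus at most $s_n(t)/n$. Hence
\begin{equation}\label{eq:block}
 s_n(A\Delta_nt)\le\frac{s_n(t)}n\,D_A(n)\le n^{1-\alpha}s_n(t).
\end{equation}
Define $\Phi\colon\ell_p^N\to Z$ by
\[
 \Phi(t)=\big(U\hd_{n_0}t,\ \varphi(t)\big),\qquad\varphi(t)=\sum_n\tl_n(A\Delta_nt).
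\]
This map commutes with multiplication by scalars. We have $\varphi(e_i)=Ae_i$ and, by
\eqref{eq:block},
\begin{equation}\label{eq:phiinf}
 \norm{\varphi(t)}_\infty\le\sum_nn^{-\alpha}s_n(t)\le\norm t_p\sum_nn^{-b}\lesssim\norm t_p .
\end{equation}

\emph{Step 3: $\Phi$ is $\Lambda$-linear with $\Lambda\lesssim1$.} Let $\sum_lt_l=0$. For $n\le n_0$,
put
\[
 u_n=\sum_l\hd_nt_l,\qquad c_n=\frac1n\sum_ls_n(t_l).
\]
Then $u_1=0$, $c_{2n}\le c_n$, and $u_n\in c_nQ_n$ by \eqref{eq:zero}. Consider
\[
 \zeta_n=\sum_l\tl_n(A\Delta_nt_l)+\tl_n(Au_n)+\tl_{2n}(-Au_{2n}).
\]
The arguments of the tails add up to zero, because $\sum_l\Delta_nt_l=u_{2n}-u_n$. Furthermore,
\[
 \sum_ls_n(A\Delta_nt_l)+s_n(Au_n)+s_{2n}(Au_{2n})\le c_n\big(2D_A(n)+D_A(2n)\big)\le6c_nn^{2-\alpha}.
\]
A second use of \eqref{eq:zero} shows that $\zeta_n\in6n^{-\alpha}\big(\sum_ls_n(t_l)\big)Q_n$. For
$v\in\ell_q^N$, inequality \eqref{eq:hardy} now gives
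\[
 \Big\langle\sum_n\zeta_n,v\Big\rangle\le6\sum_l\sum_nn^{-\alpha}s_n(t_l)\,s_n(v)
 \lesssim\norm v_q\sum_l\norm{t_l}_p .
\]
Thus $\norm{\sum_n\zeta_n}_{q'}\lesssim\sum_l\norm{t_l}_p$. The last two terms in the definition of
$\zeta_n$ telescope:
\[
 \sum_n\zeta_n=\sum_l\varphi(t_l)-\tl_{n_0}(Au_{n_0})=\sum_l\varphi(t_l)-\Psi(Uu_{n_0}).
\]
The first component of $\sum_l\Phi(t_l)$ is $Uu_{n_0}$, and
$|Uu_{n_0}|\le c_{n_0}n_0^{1/p}\le\sum_l\norm{t_l}_p$. By \eqref{eq:twist} in $Z$,
\[
 \Big\|\sum_l\Phi(t_l)\Big\|_Z\le|Uu_{n_0}|+\Big\|\sum_n\zeta_n\Big\|_{q'}\lesssim\sum_l\norm{t_l}_p,
\]
as claimed.

\emph{Step 4: the realization.} Put $X=\ell_p^N\oplus_\Phi Z$. Lemma~\ref{lem:three} with
$r=(p+2)/2$ gives $T_p(X)\lesssim1$. The dual $X^*$ has the subspace $\ell_{p'}^N$, of type $2$, with
quotient $Z^*$. Hence $T_q(X^*)\lesssim1$ by the same lemma.

Write the elements of $X$ as triples $(t,w,z)$. The points $x_i=(e_i,\Phi(e_i))$ belong to
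$\mathbf B_X$. The functionals $f_j(t,w,z)=z_j$ satisfy $\ip{f_j}{x_i}=(Ae_i)_j=A_{ji}$. Their norms
are $\lesssim1$, since \eqref{eq:zinf}, \eqref{eq:phiinf}, and \eqref{eq:twist} yield
\[
 \norm z_\infty\le\norm{\varphi(t)}_\infty+3\norm{(w,z)-\Phi(t)}_Z\lesssim\norm{(t,w,z)}_X .\qedhere
\]
\end{proof}

\subsection{The endpoint of type two}
Lemma~\ref{lem:three} does not produce type $2$. At this endpoint we take a subspace of the inner
sum and renorm it smoothly.

\begin{prp}\label{prp:end}
Let $q\in(1,2)$ and $2\le n_0\le N$. Suppose that $A=V^*U$ is a factorization through a Euclidean
space $H$ such that
\[
 |Ue_i|\le1,\qquad|A_{ji}|\le n_0^{-b},\qquad|Vv|\le n_0^{1/q}\quad(v\in Q_{n_0}).
\]
Then $A$ is $6$-realized in a finite-dimensional space $X$ with $T_2(X),\,T_q(X^*)\le C(q)$.
\end{prp}

\begin{proof}
Step 1 of the preceding proof uses only the bound on $V$. Let $Z$ be the space constructed there,
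and let $X=\{(w,V^*w):w\in H\}\subset Z$. Then $X^*$ is a quotient of $Z^*$, so
$T_q(X^*)\lesssim1$. Identify $X$ with $H$, and put $r=q'>2$. By \eqref{eq:twist},
\[
 \norm w_X\le\mathcal N(w)\le3\norm w_X,\qquad\text{where }\ \mathcal N(w)=|w|+\norm{\hd_{n_0}(V^*w)}_r .
\]
The assumptions give $\mathcal N(Ue_i)\le2$. The functionals $w\mapsto(V^*w)_j$ have norm at most $3$
by \eqref{eq:zinf}. So $A$ is $6$-realized in $X$.

To estimate $T_2(X)$, consider the even convex $C^2$-function
\[
 F(w)=|w|^2+\sum_{j=1}^N\big(|(V^*w)_j|-2n_0^{-b}\big)_+^r ,
\]
and let $\norm\cdot_F$ be the norm with unit ball $\{F\le1\}$. By \eqref{eq:psi}, at most $n_0-1$
terms of the sum are non-zero when $|w|\le2$. Hence $\mathcal N(w)\le1$ implies $F(w)\le1$.
Conversely, $F(w)\le1$ implies $\mathcal N(w)\le4$, by the triangle inequality in $\ell_r$. Thus
$\norm w_F\le\mathcal N(w)\le4\norm w_F$.

Let $\norm w_F\le2$, so that $|w|\le2$. Only the non-zero terms of the sum contribute to the second
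derivative. H\"older's inequality on this set of at most $n_0-1$ indices gives
\[
 F''(w)(h,h)\le2|h|^2+r(r-1)\norm{\hd_{n_0}(V^*w)}_r^{r-2}\norm{\hd_{n_0}(V^*h)}_r^2\lesssim\norm h_F^2 .
\]

Now let $\norm w_F=1$, and let $f$ be its norming functional, which is a multiple of $F'(w)$. If
$f(h)=0$ and $\norm h_F\le1$, then convexity of $F$, the equality $F(0)=0$, and Taylor's formula give
\[
 \norm{w+h}_F\le\max\{1,F(w+h)\}\le1+C\norm h_F^2 .
\]
For an arbitrary $h$ with $\norm h_F\le\frac13$, write $w+h=(1+f(h))(w+h')$. Here $f(h')=0$ and
$\norm{h'}_F\le3\norm h_F$. It follows that $\norm{w+h}_F\le1+f(h)+C'\norm h_F^2$. Therefore the
modulus of smoothness of $\norm\cdot_F$ is at most $C(q)s^2$ at each $s>0$. This implies type $2$
with a constant depending only on $q$ \cite[Theorem 1.e.16]{LTz}.
\end{proof}

\section{Proofs of the theorems from the introduction}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
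After a translation and a dilation, we are in the setting of Section~\ref{sec:upper}. Apply
Lemma~\ref{lem:count} with $m=\lceil(32k/\tau)^{p'}\rceil$. The Hausdorff error in that lemma is then
at most $T_p(X)/k\le Tk^{-\alpha}$.

Choose points greedily. At each step, apply Lemma~\ref{lem:frac} to the uniform measure on those
$Y\in\mathcal C_0$ for which $K_Y$ is not yet within $24\,Tk^{-\alpha}$ of a chosen point. Each step
removes at least a $\tau/2$ fraction of these sets. The process ends with a set $F$ of size at most
\[
 1+\frac2\tau\ln\big(2\eps^{-m}\big)\le\eps^{-C_0k},\qquad C_0=C_0(p,\eps_0)\ge1.
\]
Here we used that $\tau=\eps^k/8$, and that each of $2$, $k$, and $\ln(1/\eps)$ is at most
$\eps^{-C(\eps_0)k}$. For every $Y\in\mathcal C$ we have
$\dist(F,\conv Y)\le\dist(F,K_Y)\le25\,Tk^{-\alpha}$. Thus
\[
 \WN_X(\eps,M)\le25\,Tk^{-\alpha}\qquad\text{whenever }M\ge\eps^{-C_0k}.
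\]
If $\ln M\ge C_0\ln(1/\eps)$, take $k=\lfloor\ln M/(C_0\ln(1/\eps))\rfloor$. Otherwise, the assertion
follows from the trivial bound $\WN_X(\eps,M)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $\eps$ and $M$, take the obstruction $A$ from Lemma~\ref{lem:model}. We claim that it is
$\Gamma'$-realized, with $\Gamma'\lesssim\kappa^\alpha$, in a finite-dimensional space $E$ such that
\begin{equation}\label{eq:class}
 T_p(E),\ T_q(E^*)\le C(p,q).
\end{equation}
For $p,q<2$ this is Proposition~\ref{prp:twist}. In the other cases $\alpha>\frac12$, so
\eqref{eq:extra} is available.

Let $p=2>q$, so that $\alpha=\frac12+b$. Choose a constant $C_2$ for which
$\widetilde U=U/(C_2\sqrt\kappa)$ has columns of length at most one. Put
$\widetilde V=C_2\sqrt\kappa\,V/(C_3\kappa^\alpha)$. Then
$\widetilde V^*\widetilde U=A/(C_3\kappa^\alpha)$. The entries of this matrix are
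$\lesssim\kappa^{-b}/C_3$ in modulus, and on $Q_{n_0}$ we have
$|\widetilde Vv|\lesssim\kappa^{3/2-\alpha}/C_3=\kappa^{1/q}/C_3$. Since $n_0\asymp\kappa$,
Proposition~\ref{prp:end} applies when the constant $C_3$ is large.

If $q=2>p$, apply the same argument to $A^*=U^*V$, with $p$ and $q$ interchanged. A
$\Gamma'$-realization of $A^*$ in a finite-dimensional space gives a $\Gamma'$-realization of $A$ in
its dual. If $p=q=2$, take the Euclidean space itself, since $|Ue_i|,|Ve_j|\lesssim\sqrt\kappa$. The
claim follows.

The Banach--Mazur compactum of each dimension is separable. So there is a sequence $(E_i)$ of
finite-dimensional spaces satisfying \eqref{eq:class} such that every finite-dimensional space
satisfying \eqref{eq:class} is $2$-isomorphic to one of them. Let $X$ be the $\ell_2$-sum of the
$E_i$. It is separable and reflexive, and it does not depend on $\eps_0$, $\eps$, or $M$. By
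\eqref{eq:kahane} and Minkowski's inequality, $X$ has type $p$ and $X^*$ has type $q$. The matrix $A$
is $2\Gamma'$-realized in $X$, and Lemma~\ref{lem:transfer} gives
$\WN_X(\eps,M)\gtrsim\kappa^{-\alpha}$.

Finally, if $p_X>p$ or $p_{X^*}>q$, then Theorem~\ref{thm:upper} would contradict this lower bound
as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first assertion, fix $q>1$ such that $X^*$ has type $q$. Choose a type $p>1$ of $X$ so close
to $p_X$ that $\beta=2-\frac1p-\frac1q>1-\frac1{p_X}$, and apply Theorem~\ref{thm:upper}. For the
second, define $q\in(1,2]$ by $\beta=2-\frac1p-\frac1q$, and apply both estimates to the space from
Theorem~\ref{thm:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMT} K.~Adiprasito, I.~B\'ar\'any, N.~H.~Mustafa, and T.~Terpai,
\emph{Theorems of Carath\'eodory, Helly, and Tverberg without dimension},
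Discrete Comput. Geom. \textbf{64} (2020), 233--258.

\bibitem{ABFK} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J.~Kleitman,
\emph{Point selections and weak $\eps$-nets for convex hulls},
Combin. Probab. Comput. \textbf{1} (1992), 189--200.

\bibitem{AHMW} N.~Alon, S.~Hanneke, S.~Moran, and T.~Waknine,
\emph{Uniform convergence at optimal rate and scale}, arXiv:2610.24336.

\bibitem{CW} Q.~Cheng and Z.~Wang,
\emph{A super-reflexive Banach space whose unit sphere does not uniformly embed into Hilbert space},
arXiv:2612.22918.

\bibitem{ELP} P.~Enflo, J.~Lindenstrauss, and G.~Pisier,
\emph{On the ``three space problem''}, Math. Scand. \textbf{36} (1975), 199--210.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice},
Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{HR} S.~Har-Peled and E.~W.~Robson,
\emph{No-dimensional Tverberg partitions revisited}, arXiv:2306.01678.

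\bibitem{Iv21} G.~Ivanov,
\emph{No-dimension Tverberg's theorem and its corollaries in Banach spaces of type $p$},
Bull. Lond. Math. Soc. \textbf{53} (2021), 631--641.

\bibitem{Iv26} G.~Ivanov, \emph{On Banach spaces with the Helly approximation property},
arXiv:2603.22743.

\bibitem{IK} G.~Ivanov and V.~Kadets,
\emph{Optimality of no-dimensional bounds in Banach spaces}, arXiv:2607.04093.

\bibitem{Kal} N.~J.~Kalton, \emph{The three space problem for locally bounded $F$-spaces},
Compositio Math. \textbf{37} (1978), 243--276.

\bibitem{KP} N.~J.~Kalton and N.~T.~Peck,
\emph{Twisted sums of sequence spaces and the three space problem},
Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{KM} G.~Koshevoy and K.~Mosler, \emph{Zonoid trimming for multivariate distributions},
Ann. Statist. \textbf{25} (1997), 1998--2017.

\bibitem{LO} R.~Lata\l a and K.~Oleszkiewicz,
\emph{On the best constant in the Khinchin--Kahane inequality},
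Studia Math. \textbf{109} (1994), 101--104.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LTz} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{A lower bound for weak $\eps$-nets in high dimension},
Discrete Comput. Geom. \textbf{28} (2002), 45--48.

\bibitem{MP} B.~Maurey and G.~Pisier,
\emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es
g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\end{thebibliography}

\end{document}
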